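\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\makeatletter \@addtoreset{equation}{section}\makeatother

\title{\bf QUANTUM MATRIX BALL: HARMONIC FUNCTIONS AND THE FURSTENBERG
BOUNDARY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\HH}{{\cal H}}
\newcommand{\J}{{\bf J}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Sp}{\operatorname{sp}}
\newcommand{\Haar}{\operatorname{Haar}}
\newcommand{\pf}{\smallskip {\bf Proof.} }
\newcommand{\qed}{\hfill $\blacksquare$ \medskip}

\begin{document}
\maketitle

\section{Introduction}

Quantum matrix balls originate in the work of Shklyarov, Sinel'shchikov, and
Vaksman \cite{SV,SSV1}. Their Bergman kernels were found in \cite{SSV2}, and
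the Cauchy--Szeg\H o kernel of the square ball in \cite{V}. In the classical
theory \cite{H}, the next step is to describe harmonic functions by their
boundary values. This work takes that step in every rank. We construct a
quantum Furstenberg boundary $\B$ and prove the following for the invariant
Laplace operator $\Box$.
\begin{itemize}
\item The bounded solutions of $\Box f=0$ are exactly the Poisson integrals
of the elements of $L^\infty(\B)_q$ (theorem \ref{furst}).
\item The positive solutions of $\Box f=cf$ correspond bijectively to the
positive functionals on $C(\Sigma_c)\otimes C(\B)_q$, with $\Sigma_c$ an
explicit compact set (theorem \ref{karp}).
\item For square matrices, the quantum Hua equations characterize the
Poisson integrals over the Shilov boundary (theorem \ref{hua}).
\end{itemize}

These are q-analogues of theorems of Furstenberg \cite{F}, Karpelevich
\cite{K}, and Johnson and Kor\'anyi \cite{JK}. The closest earlier results
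known to us concern the Poisson integral in the quantum disc \cite{SSV3},
radial eigenfunctions \cite{BK}, and the necessity of the Hua equations
\cite{BS}. The classical proofs use a minimal parabolic subgroup, which has
no counterpart in $U_q\mathfrak{su}_{nm}$. We use instead the asymptotics of
Clebsch--Gordan coefficients in the Fock space. Cartan domains of other types
are not treated.

Throughout, $0<q<1$, $Q=q^2$, $1\le m\le n$, $N=m+n$, and $d=n-m+1$. The
notation follows \cite{SSV2}. Standard facts on compact quantum groups are
taken from \cite{KS,NT2}. The letter $C$ denotes positive constants.

\section{The Fock space}

Let us recall what is needed from \cite{SSV1,SSV2}. We identify the Fock space
$\HH=\C[{\rm Mat}_{mn}]_qf_0$ with the algebra $\C[{\rm Mat}_{mn}]_q$
generated by the $z_a^\alpha$. A distribution $f\in D(\U)_q'$ is the same as a
sesquilinear form $(f\psi,\psi')$ on $\HH$. Thus one can speak of positive and
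of bounded distributions. Put $f(0)=(f1,1)$.

The $U_q\mathfrak{sl}_N$-modules $D(\U)_q$ and $D(\U)_q'$ are paired by the
invariant integral ${\rm tr}(\,\cdot\,Q^{-\check\rho})$, where $\check\rho
z_a^\alpha=(N+1-a-\alpha)z_a^\alpha$. The module $D(\U)_q$ is generated by the
vacuum projection $f_0$ \cite[proposition 7.2]{SSV2}. Hence
\begin{equation}\label{cyc}
(\xi f)(0)=0\ \text{ for all }\xi\in U_q\mathfrak{sl}_N\quad\Longrightarrow
\quad f=0.
\end{equation}

Let $\Lambda$ be the set of partitions $\kappa=(\kappa_1,\dots,\kappa_m)$.
Put $\kappa_{m+1}=0$, $l_j=\kappa_j+m-j$, and
$$\gap\kappa=\min_{1\le j\le m}(\kappa_j-\kappa_{j+1}),\qquad
\varepsilon(\kappa)=q^{\gap\kappa},\qquad
U(l)=\prod_{i<j}(Q^{-l_i}-Q^{-l_j}).$$
The points $\kappa\pm e_j\in\Lambda$ are called the neighbors of $\kappa$.

The quantum group $K=U_n\times U_m$ acts unitarily on $\HH$ through the two
indices of $z_a^\alpha$. We write $U_q\mathfrak k$ for its enveloping algebra.
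There is a multiplicity free decomposition
$$\HH=\bigoplus_{\kappa\in\Lambda}\HH_\kappa,\qquad
\HH_\kappa\simeq V_\kappa^{(n)}\otimes V_\kappa^{(m)}.$$
Regard $\HH$ as a subalgebra of $\C[{\rm Mat}_{nn}]_q$. Then $\HH_\kappa$ has
a basis formed by the matrix elements $z^\kappa_{ij}$ of $V_\kappa^{(n)}$ in a
real orthonormal basis, one index being restricted to $V_\kappa^{(m)}\subset
V_\kappa^{(n)}$. Let $\langle\,,\rangle$ be the invariant scalar product in
which all the $z_{ij}^\kappa$ are orthonormal. A product of matrix elements is
a matrix element of the tensor product. Therefore the component
$\HH_\kappa\otimes\HH_\lambda\to\HH_{\kappa'}$ of the multiplication is a
coisometry for $\langle\,,\rangle$ whenever $V_{\kappa'}$ occurs exactly once
in $V_\kappa\otimes V_\lambda$.

The Fock scalar product can be read off from the Bergman kernel (cf.
\cite{SZ}).

\begin{proposition}
On $\HH_\kappa$ one has $(\,,)=\gamma(\kappa)\langle\,,\rangle$, where
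$\gamma(\kappa)^{-1}=s_\kappa(1,Q,Q^2,\dots)$. In particular,
\begin{equation}\label{gam}
\frac{\gamma(\kappa)}{\gamma(\kappa-e_j)}
=Q^{1-m}(1-Q^{l_j})\frac{U(l-e_j)}{U(l)}=Q^{1-j}+O(\varepsilon).
\end{equation}
\end{proposition}

\pf The kernels $\sum_{i,j}z_{ij}^\kappa\otimes(z_{ij}^\kappa)^*$ multiply like
the Schur polynomials $s_\kappa(u_1,\dots,u_m)$. The kernels $\chi_k$ of
\cite{SSV2} correspond to the elementary symmetric polynomials. By
\cite[theorem 9.1, proposition 10.3]{SSV2}, the reproducing kernel of the
Bergman space with weight $\lambda$ is $\prod_i(Q^\lambda
u_i;Q)_\infty/(u_i;Q)_\infty$. As $\lambda\to\infty$, the Bergman norm tends to
the Fock norm. By the Cauchy identity, the kernel tends to $\sum_\kappa
s_\kappa(u)s_\kappa(1,Q,\dots)$. Finally, the hook formula gives
$\gamma(\kappa)^{-1}={\rm const}\cdot U(l)\prod_jQ^{(m-1)l_j}/(Q;Q)_{l_j}$.
\qed

Let $v_\kappa^+$ and $v_\kappa^-$ be the highest and lowest weight vectors of
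$\HH_\kappa$, of Fock norm 1 and of weights $\kappa^\pm$. We take them to be
positive multiples of products of the upper left, respectively lower right,
corner q-minors. The minors of either family commute. Write $\hat
v^\pm_\kappa$ for the same vectors normalized in $\langle\,,\rangle$. One has
\begin{equation}\label{sign}
(v_\kappa^+z_j^j,\,v_{\kappa+e_j}^+)\ge0,
\end{equation}
since this is a positive multiple of the square of a real Clebsch--Gordan
coefficient.

\begin{lemma}\label{cg}
Let $W$ be a simple unitary $U_q\mathfrak k$-module and $w\in W$ a unit vector
of weight $\beta$. The projection of $v_\kappa^+\otimes w$ to the isotypic
component of highest weight $\kappa^++\beta'$ has norm at most
$C_Wq^{(\kappa^+,\beta'-\beta)}$. The projection of $w\otimes v_\kappa^-$ to the
component of lowest weight $\kappa^-+\beta'$ has norm at most
$C_Wq^{(\kappa^-,\beta'-\beta)}$.
\end{lemma}

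\pf The braiding $\check R$ sends $v_\kappa^+\otimes w$ to
$q^{-(\kappa^+,\beta)}w\otimes v_\kappa^+$. The operator $\check R^*\check R$ is
the double braiding. On the component in question it is the scalar
$q^{{\rm cas}(\kappa^+)+{\rm cas}(W)-{\rm cas}(\kappa^++\beta')}$, where ${\rm
cas}(\nu)=(\nu,\nu+2\rho_{\mathfrak k})$. This scalar is at least
$C^{-1}q^{-2(\kappa^+,\beta')}$, because $\beta'$ ranges over the weights of
$W$. Computing $\|\check R(v_\kappa^+\otimes w)\|^2$ in these two ways gives the
first claim. The second follows likewise from $\check R(w\otimes
v_\kappa^-)=q^{-(\kappa^-,\beta)}v_\kappa^-\otimes w$. \qed

We fix some terminology. The $K$-invariant distributions are called {\sl
radial}; they are the functions on $\Lambda$. Put
$\|f\|_\kappa=\|f|_{\HH_\kappa}\|$. A distribution is {\sl banded} if it changes
$\kappa$ by a bounded amount. Every $K$-finite distribution is banded. For
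banded $f$ and radial $F>0$, we write $f=O(F)$ if $\|f\|_\kappa\le CF(\kappa)$.
The class $O(\varepsilon)$ is stable under adjoints and under multiplication
by bounded banded operators.

A functional $\omega$ on $\C[K]_q$ acts on distributions, block by block, by
$\omega*f=({\rm id}\otimes\omega)({\cal U}(f\otimes1){\cal U}^*)$. Here $\cal U$
is the unitary representation of $K$ in $\HH$. States preserve positivity. The
Haar state gives the {\sl average} of $f$, which is nonzero if $f\ge0$ and
$f\ne0$. On a fixed isotypic component, any $\xi\in U_q\mathfrak k$ acts as a
bounded functional on $C(K)_q$, so
\begin{equation}\label{xi}
\|\xi f\|_\kappa\le C\|f\|_\kappa,
\end{equation}
with $C$ depending only on $\xi$ and the type of $f$. Since $K$ is coamenable,
there are states $\omega_k=\Haar(b_k^*\,\cdot\,b_k)$, $b_k\in\C[K]_q$, which
tend to the counit. The distributions $\omega_k*f$ are $K$-finite and tend
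to $f$.

\section{The operator $\Box$}

Let $R_a^\alpha$ be the operator of {\sl right} multiplication by $z_a^\alpha$
in $\HH$. It is bounded by (\ref{gam}), and so is left multiplication. For a
distribution $f$, put
\begin{equation}\label{box}
\Box f=Q^{m-1}\sum_{a,\alpha}\left(Q^{a+\alpha-N-1}(R_a^\alpha)^*
[f,R_a^\alpha]+[R_a^\alpha,f](R_a^\alpha)^*\right).
\end{equation}
Thus $\Box f=\Phi(f)+\Psi(f)-\Phi(1)f-f\Psi(1)$, with the completely positive
maps
$$\Phi(f)=\sum Q^{a+\alpha-n-2}(R_a^\alpha)^*fR_a^\alpha,\qquad
\Psi(f)=Q^{m-1}\sum R_a^\alpha f(R_a^\alpha)^*.$$
Both maps commute with $K$. Indeed, they are built from the multiplication
$\HH\otimes\HH_{(1)}\to\HH$, its adjoint, the map $f\mapsto f\otimes1$, and the
partial quantum trace over $\HH_{(1)}$.

\begin{proposition}
For radial $F$ one has
\begin{equation}\label{rad}
\begin{aligned}
\Phi(F)(l)&=\sum_j(Q^{-d}-Q^{l_j})\frac{U(l+e_j)}{U(l)}F(l+e_j),\\
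\Psi(F)(l)&=\sum_j(1-Q^{l_j})\frac{U(l-e_j)}{U(l)}F(l-e_j).
\end{aligned}
\end{equation}
For every distribution $f$,
\begin{equation}\label{lind}
\Box f=\Phi(f)+\Psi(f)-\tfrac12(Af+fA),\qquad A=\Phi(1)+\Psi(1).
\end{equation}
\end{proposition}

\pf The formula for $\Psi$ follows from (\ref{gam}) and the coisometry
property. Next, $\Phi$ and $\Psi$ are adjoint with respect to the invariant
integral. The mass of $\HH_\kappa$ is
$$Q^{-|\kappa|}s_\kappa(1,\dots,Q^{1-n})\,s_\kappa(1,\dots,Q^{1-m})
={\rm const}\cdot U(l)^2\prod_jQ^{-dl_j}(Q^{l_j+1};Q)_{d-1},$$
and this gives the formula for $\Phi$.

Let $T$ be the shift $l\mapsto l+1$ in one variable. The operator
$(Q^{-d}-Q^l)T-(1-Q^l)T^{-1}$ preserves the polynomials in $Q^{-l}$ of degree
less than $m$. The function $U$ spans their $m$-th exterior power. Hence
$\Phi(1)-\Psi(1)$ is a constant, which implies (\ref{lind}). \qed

\begin{proposition}\label{inv}
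The operator $\Box$ commutes with the involution and with the action of
$U_q\mathfrak{sl}_N$.
\end{proposition}

\pf The first claim follows from (\ref{lind}). Put $z=z_n^m$ and $R=R_n^m$. The
noncompact generators act by inner formulas (cf. \cite{KW}):
\begin{equation}\label{inner}
E_nf=-\frac{q^{1/2}}{1-Q}\bigl(zf-(K_nf)z\bigr),\qquad
F_nf=-\frac{q^{5/2}}{1-Q}\bigl(fz^*-z^*(K_n^{-1}f)\bigr).
\end{equation}
Indeed, the two sides of the first formula obey the same Leibniz rule and
agree on the generators. The second is obtained from the first by applying
the involution. So it remains to consider $E_n$.

The defining relations give
$z^*z_a^\alpha=(K_nz_a^\alpha)z^*+(1-Q)\delta_{an}\delta_{\alpha m}$. Let $k$ be
the self-adjoint operator by which $K_n$ acts in $\HH$. It follows that
$$[z,R_a^\alpha]=0,\qquad[(R_a^\alpha)^*,z]=(1-Q)\delta_{an}\delta_{\alpha
m}\,k.$$
Put $f'=K_nf=kfk^{-1}$. By (\ref{box}),
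$$\Box(zf-f'z)-z\,\Box f+(\Box f')z=Q^{m-1}(1-Q)\left(Q^{-1}k[f,R]+[R,f']k
\right).$$
The right hand side vanishes, because $k^{-1}Rk=Q^{-1}R$. \qed

{\sc Remark 3.3.} A covariant operator is determined by its value on $f_0$.
Hence, up to a factor, $\Box$ is the only covariant operator which kills
constants and sends $f_0$ into the span of $f_0$ and $\sum
z_a^\alpha f_0(z_a^\alpha)^*$. In this sense it is the Laplace--Beltrami
operator of the quantum ball. Solutions of $\Box f=0$ will be called {\sl
harmonic}. \stepcounter{theorem}

\section{Radial eigenfunctions}

By (\ref{rad}), the radial part of $\Box$ describes $m$ birth and death
processes conditioned not to collide, as in \cite{KM}. For $m=n$, its
eigenfunctions were studied in \cite{BK}. We need to know which of them are
positive.

For $0<A,B<1$, consider the operator
$$(Jp)(l)=(1-Q^{l+1})p(l+1)+(A+B)Q^lp(l)+(1-ABQ^{l-1})p(l-1),\qquad p(-1)=0.$$
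The solution of $Jp=xp$ with $p(0)=1$ is an Al-Salam--Chihara polynomial
$P_l(x)$. With $x=t+t^{-1}$, one has \cite[\S14.8]{KLS}
\begin{equation}\label{gen}
\sum_{l\ge0}P_l(x)u^l=\frac{(Au;Q)_\infty(Bu;Q)_\infty}
{(tu;Q)_\infty(u/t;Q)_\infty}.
\end{equation}
These polynomials are orthogonal on $[-2,2]$, so $P_l(x)>0$ for $x\ge2$.

Let $J_j$ be the operator $J$ acting in the variable $l_j$. Put $\J=\sum_jJ_j$;
it acts on antisymmetric functions of $l$, that is, on functions on
$\Lambda$. For $x\in\C^m$, put $|x|=\sum x_i$ and
$$H_x(l)=\frac{\det(P_{l_j}(x_i))}{\prod_{i<k}(x_i-x_k)}.$$
Then $\J H_x=|x|H_x$. The value of $H_x$ at $\kappa=0$ is positive and
independent of $x$.

The free operator $J_0=T+T^{-1}$ has eigenfunctions
$\chi_l=(t^{l+1}-t^{-l-1})/(t-t^{-1})$. The corresponding ratio of determinants
is the character $\Sp_t(\kappa)$ of the group $Sp(2m)$, evaluated at the
element with eigenvalues $t_i^{\pm1}$.

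\begin{lemma}\label{comp}
One has $C^{-1}\Sp_t\le H_x\le C\Sp_t$ on $\Lambda$, uniformly for $x$ in a
compact subset of $[2,\infty)^m$.
\end{lemma}

\pf Let $m=1$ and $t\ge1$. Write the right hand side of (\ref{gen}) as
$G(u)/(1-xu+u^2)$. Then $P_l=\sum_{k\le l}G_k\chi_{l-k}$. The Cauchy estimate on
the circle $|u|=1/(qt)$ gives $|G_k|\le C(qt)^k$. Also $1-k/(l+1)\le
t^k\chi_{l-k}/\chi_l\le1$. Hence $P_l/\chi_l\to G(1/t)$ uniformly in $t$, and
$G(1/t)\ge(A;Q)_\infty(B;Q)_\infty>0$. Together with $P_l>0$, this proves the
case $m=1$.

In general, put $y=x_m$ and $\pi_l=(Q;Q)_l/(AB;Q)_l$. The Christoffel--Darboux
formula gives
$$\frac{P_l(x)}{P_l(y)}=1+(x-y)\sum_{k<l}\alpha_k\sum_{i\le k}\beta_iP_i(x),$$
where $\alpha_k^{-1}=\pi_k(1-Q^{k+1})P_k(y)P_{k+1}(y)$ and
$\beta_i=\pi_iP_i(y)$. Subtracting adjacent columns of the determinant twice,
we get
$$H_x(l)=\prod_{j=1}^mP_{l_j}(y)\sum_{k,i}\ \prod_{j=1}^{m-1}\alpha_{k_j}
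\beta_{i_j}\cdot H_{(x_1,\dots,x_{m-1})}(i).$$
The sum is over $l_{j+1}\le k_j<l_j$ and $k_{j+1}<i_j\le k_j$, with $k_m=-1$.
The same formula holds for $J_0$. All the terms are positive, and each factor
is comparable to its free counterpart. Induction on $m$ finishes the proof.
\qed

From now on $A=B=q^d$, unless stated otherwise. Conjugation by the function
$q^{dl}(Q;Q)_l/(Q^d;Q)_l$ turns $q^{-d}J-Q^{-d}-1$ into
$$(Q^{-d}-Q^l)(T-1)+(1-Q^l)(T^{-1}-1).$$
This operator is triangular on the polynomials in $Q^{-l}$ of degree less than
$m$. Its eigenvalues there correspond to
$$x_i^0=q^{d+2(m-i)}+q^{-d-2(m-i)},\qquad i=1,\dots,m.$$
So the same conjugation turns $H_{x^0}$ into a multiple of $U$. By (\ref{rad}),
for radial $F$,
\begin{equation}\label{JJ}
\Box F=q^{-d}H_{x^0}^{-1}(\J-|x^0|)(H_{x^0}F).
\end{equation}
Put $\varphi_x=H_x/H_{x^0}$ and $c(x)=q^{-d}(|x|-|x^0|)$. Then
$\Box\varphi_x=c(x)\varphi_x$, $\varphi_x(0)=1$, and $\varphi_{x^0}=1$. For
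$c\in{\mathbb R}$, introduce the compact set
$$\Sigma_c=\{x\ |\ x_1\ge\dots\ge x_m\ge2,\ c(x)=c\}.$$
It is nonempty exactly when $c\ge c_0=q^{-d}(2m-|x^0|)$.

The nonzero coefficients in (\ref{rad}) are bounded above and away from zero.
So every radial solution $h\ge0$ of $\Box h=ch$ satisfies the Harnack
inequality
\begin{equation}\label{harn}
h(\kappa')\le Ch(\kappa)\qquad\text{for neighbors }\kappa,\kappa',
\end{equation}
with $C$ depending only on $c$.

\begin{proposition}\label{radpos}
The formula $h=\int\varphi_x\,d\mu(x)$ is a bijection between the finite
positive measures on $\Sigma_c$ and the radial solutions $h\ge0$ of $\Box
h=ch$.
\end{proposition}

\pf By (\ref{JJ}), we may work with the solutions $H\ge0$ of $\J H={\rm
const}\cdot H$. They also satisfy a Harnack inequality, so they form a cone
with a compact base.

Let $H$ span an extreme ray, and let $D$ be a real symmetric polynomial in
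$J_1,\dots,J_m$. Then $DH$ is a solution and $|DH|\le CH$. Hence $DH$ is
proportional to $H$. A joint eigenfunction of all such $D$ is determined by
its eigenvalues and its value at $\kappa=0$. This is because every
antisymmetric polynomial is the Vandermonde determinant times a symmetric
one. So $H$ is a multiple of $H_x$ for some $x\in\C^m$, and $H_x>0$.

Fix $i$. For $l_0>l_1>\dots>l_m$, a determinant with two equal rows gives
$$\sum_{k=0}^m(-1)^kP_{l_k}(x_i)\,H_x(l_0,\dots,\widehat{l_k},\dots,l_m)=0.$$
Hence the sequence ${\rm Re}\,P_l(x_i)$ changes sign fewer than $m$ times. Take
$|t_i|\ge1$. By (\ref{gen}), the generating function of this sequence has
radius of convergence $1/|t_i|$. Its only singularities on that circle are
$1/t_i$ and $1/\bar t_i$. Pringsheim's theorem gives $t_i>0$, that is,
$x_i\ge2$.

Choquet's theorem now provides the measure $\mu$. It is unique, since the
values of $DH$ at $\kappa=0$ are, up to a fixed factor, its moments. The
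converse follows from lemma \ref{comp}. \qed

\section{The algebra $\C[\B]_q$}

For $\psi\in\HH_\lambda$, define a matrix element $b_\psi\in\C[K]_q$ and an
operator $S_\psi$ by
$$b_\psi(\xi)=\langle\xi\psi,\hat v_\lambda^-\rangle,\qquad
S_\psi\psi'=\left(\frac{\gamma(\kappa)}{\gamma(\kappa+\lambda)}\right)^{1/2}
{\rm pr}_{\kappa+\lambda}(\psi\psi').$$
Here $\xi\in U_q\mathfrak k$, $\psi'\in\HH_\kappa$, and ${\rm pr}_\kappa$ is the
projection onto $\HH_\kappa$. The map $S:\psi\otimes\psi'\mapsto S_\psi\psi'$ is
a $K$-equivariant coisometry, where $\HH_\lambda$ carries the product
$\langle\,,\rangle$. It satisfies
\begin{equation}\label{cartan}
S^*v_{\kappa+\lambda}^\pm=\hat v_\lambda^\pm\otimes v_\kappa^\pm.
\end{equation}
Operators of this kind were used to study boundaries in \cite{VV,HN}.

Let $\C[\B]_q$ be the $*$-algebra generated by all the $b_\psi$. Let $C(\B)_q$
and $L^\infty(\B)_q$ be its norm and weak closures in $L^\infty(K)_q$. Let
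$\cal T$ be the $*$-algebra generated by all the $S_\psi$. It is $K$-stable and
consists of bounded $K$-finite operators. It is graded by ${\mathbb Z}^m$: an
element of degree $k$ maps $\HH_\kappa$ to $\HH_{\kappa+k}$.

\begin{lemma}\label{comm}
For $g\in\cal T$, the commutators $[g,R_a^\alpha]$ and $[g,(R_a^\alpha)^*]$ are
$O(\varepsilon)$.
\end{lemma}

\pf It suffices to take $g=S_\psi$ and $\gap\kappa\ge1$. The $R_a^\alpha$ are the
components of a morphism $\HH\otimes W\to\HH$ with $W=\HH_{(1)}$. Up to positive
constants, the $(R_a^\alpha)^*$ are the components of such a morphism with
$W=\HH_{(1)}^*$. Let $T_\kappa:\HH_\kappa\otimes W\to\HH_{\kappa\pm e_j}$ be a
block of one of these morphisms. Let $w\in W$ be $z_j^j$ or its dual vector,
normalized, and let $\beta$ be its weight.

Every weight $\beta'>\beta$ of $W$ satisfies
$(\kappa^+,\beta'-\beta)\ge\gap\kappa$. By lemma \ref{cg}, the vector
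$v_\kappa^+\otimes w$ lies within $O(\varepsilon)$ of the line of highest weight
vectors of weight $\kappa^++\beta$. That line contains $T_\kappa^*v^+_{\kappa\pm
e_j}$. Hence
\begin{equation}\label{Tk}
T_\kappa^*v^+_{\kappa\pm e_j}=a\,v_\kappa^+\otimes w+O(\varepsilon),
\end{equation}
and the number $a$ can be taken independent of $\kappa$. For the sign $+$ this
follows from (\ref{gam}) and (\ref{sign}), which give $a=q^{1-j}$. So
$(v_\kappa^+z_j^j,v^+_{\kappa+e_j})=q^{1-j}+O(\varepsilon)$. The coefficient for
the sign $-$ is a constant multiple of this scalar product, taken at
$\kappa-e_j$.

Now compare the two morphisms $S(1\otimes T_\kappa)$ and
$T_{\kappa+\lambda}(S\otimes1)$ from $\HH_\lambda\otimes\HH_\kappa\otimes W$ to
$\HH_{\kappa+\lambda\pm e_j}$. By (\ref{cartan}) and (\ref{Tk}), both adjoints
send the highest weight vector to $a\,\hat v_\lambda^+\otimes v_\kappa^+\otimes
w+O(\varepsilon)$. A morphism out of a simple unitary module is a multiple of
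an isometry. So the two morphisms differ by $O(\varepsilon)$ in norm. \qed

For a $K$-finite distribution $f$, define its {\sl symbol}
$\sym_\kappa f\in\C[K]_q$ by
$$(\sym_\kappa f)(\xi)=\sum_{\kappa'}((\xi f)v_\kappa^-,v_{\kappa'}^-).$$
The map $\sym_\kappa$ is $K$-equivariant. The symbol depends only on
$f|_{\HH_\kappa}$, and it determines this restriction. Indeed, the summands
have distinct weights, and the tensor product of a highest and a lowest
weight vector is cyclic. For $\psi\in\HH_\kappa$ and $\psi'\in\HH_{\kappa'}$, the
symbol of $\psi'f_0\psi^*$ is a multiple of $b_{\psi'}b_\psi^*$. Hence all
symbols lie in $\C[\B]_q$.

\begin{proposition}\label{bv}
As $\gap\kappa\to\infty$, the maps $\sym_\kappa$ converge on $\cal T$ to a
$K$-equivariant $*$-homomorphism $b:{\cal T}\to\C[\B]_q$, with
$b(S_\psi)=b_\psi$.
\end{proposition}

\pf Let $\psi\in\HH_\lambda$ be a vector of weight $\beta\ne\lambda^-$. The
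vector $v_\lambda^-$ is invariant under the subgroup $U_{n-m}$ acting on the
first $n-m$ lower indices. So $\beta-\lambda^-$ involves a simple root outside
this subgroup, and $(\kappa^-,\lambda^--\beta)\ge\gap\kappa$. By lemma \ref{cg},
$S_\psi v_\kappa^-=O(\varepsilon)$. Together with (\ref{cartan}), this gives, for
every $\psi\in\HH_\lambda$,
$$S_\psi v_\kappa^-=\langle\psi,\hat v_\lambda^-\rangle
v_{\kappa+\lambda}^-+O(\varepsilon),\qquad
S_\psi^*v_{\kappa+\lambda}^-=\langle\hat v_\lambda^-,\psi\rangle v_\kappa^-.$$
Hence $e(g)=\lim(\sym_\kappa g)(1)$ exists and is a $*$-character of $\cal T$.
Since $\cal T$ is a $U_q\mathfrak k$-module $*$-algebra, the formula
$b(g)(\xi)=e(\xi g)$ defines the required homomorphism. \qed

Fix a $K$-type $\tau$. Choose homogeneous $g_1,\dots,g_r\in\cal T$ of type
$\tau$ whose images under $b$ form a basis of the $\tau$-isotypic part of
$\C[\B]_q$.

\begin{lemma}\label{coef}
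Let $\gap\kappa$ be large enough, depending on $\tau$. Then every distribution
$f$ of type $\tau$ has a unique expansion
$f|_{\HH_\kappa}=\sum_ia_i(\kappa)g_i|_{\HH_\kappa}$, and
$|a_i(\kappa)|\le C\|f\|_\kappa$. If $g\in\cal T$ and $b(g)=0$, then
$\|g\|_\kappa\to0$ as $\gap\kappa\to\infty$.
\end{lemma}

\pf The elements $\sym_\kappa g_i$ converge to a basis. Expand $\sym_\kappa f$ in
them and use the injectivity of the symbol. By (\ref{xi}), $\|\sym_\kappa
f\|\le C\|f\|_\kappa$, which gives the bound. If $b(g)=0$, the coefficients of
each isotypic component of $g$ tend to zero. \qed

{\sc Remark 5.4.} The $b_\psi$ are left invariant under the quantum subgroup
$$M=\{({\rm diag}(u,t),\,t^{-1})\ |\ u\in U_{n-m},\ t\in{\mathbb T}^m\}\subset
K.$$
By lemma \ref{coef}, the multiplicity of $\tau$ in $\C[\B]_q$ equals its
multiplicity in $\bigoplus_{\kappa'}\HH_{\kappa'}\otimes\HH_\kappa^*$ for large
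$\gap\kappa$. The latter is $\dim\tau^M$, as for $q=1$. Hence
$\C[\B]_q=\C[M\backslash K]_q$. Classically, $M\backslash K$ is the Furstenberg
boundary of the matrix ball. \stepcounter{theorem}

\section{The Poisson integrals ${\cal P}_x$}

Fix $c\ge c_0$ and a probability measure $\mu$ on $\Sigma_c$. Put
$h=\int\varphi_xd\mu$ and
$$\Box_hf=h^{-1/2}(\Box-c)(h^{1/2}fh^{1/2})h^{-1/2}.$$
By (\ref{harn}), $\Box_h$ is again of the form (\ref{lind}) with bounded
coefficients, and $\Box_h1=0$. So $T_s=e^{s\Box_h}$, $s\ge0$, is a semigroup of
normal unital completely positive maps of the algebra of bounded
distributions. It commutes with $K$.

Let ${\cal M}_h$ be its space of fixed points. The map $f\mapsto
h^{1/2}fh^{1/2}$ identifies ${\cal M}_h$ with the space of those solutions of
$\Box f=cf$ whose real and imaginary parts lie between $-Ch$ and $Ch$. We
call such solutions {\sl dominated} by $h$.

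We use Izumi's notion of a noncommutative Poisson boundary \cite{I}. Let $\Pi$
be a cluster point of the time averages of $T_s$. By the theorem of Choi and
Effros \cite{CE}, ${\cal M}_h$ is a von Neumann algebra for the product
$\Pi(ff')$, with its original matrix order and weak$^*$ topology. The state
$f\mapsto f(0)$ is normal on ${\cal M}_h$. It is also faithful: if $f\ge0$ and
$f(0)=0$, then the average of $f$ vanishes by (\ref{harn}).

On radial functions, $T_s$ is the semigroup of a Markov chain on $\Lambda$
whose rates are bounded above and away from zero. Let $p_s$ be the law at time
$s$ of the chain started at 0. The essential estimate is
\begin{equation}\label{green}
G=\int_0^\infty T_s\varepsilon\,ds\quad\text{is a bounded function on }\Lambda.
\end{equation}
It follows from proposition A.1 of the appendix. Indeed, that proposition
shows that $F=h^{-1}\int F_xd\mu$ is bounded, nonnegative, and satisfies
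$-\Box_hF\ge\varepsilon$. Hence $G\le F$.

Let $\cal A$ be the $*$-algebra of bounded $K$-finite distributions. Call
$f\in\cal A$ {\sl negligible} if $\sum_\kappa p_s(\kappa)\|f\|_\kappa\to0$ as
$s\to\infty$. Write $f\equiv f'$ if $f-f'$ is negligible.

\begin{lemma}\label{negl}
{\rm(a)} The negligible elements form a $*$-ideal in $\cal A$, and $T_sf\to0$
weakly for each of them. This ideal contains every $f\in\cal A$ with
$\|f\|_\kappa\to0$ as $\gap\kappa\to\infty$.

{\rm(b)} If $f\in\cal A$ and $\Box_hf=O(\varepsilon)$, then $T_sf$ converges
weakly to an element $\bar f\in{\cal M}_h\cap\cal A$, and $\bar f\equiv f$.
\end{lemma}

\pf (a) If $\kappa$ and $\kappa'$ are at a bounded distance, then
$p_s(\kappa)\le Cp_{s+1}(\kappa')$. So negligibility of a radial function is
preserved by bounded shifts. As all elements of $\cal A$ are banded, we get a
$*$-ideal.

For the same reason, a self-adjoint negligible $f$ satisfies $\pm f\le F$ with
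$F\ge0$ radial and negligible. We have $(T_sF)(\kappa)\le
C_\kappa(T_{s+1}F)(0)\to0$, so $T_sf\to0$ weakly. Finally,
$(T_s\varepsilon)(0)$ is a Lipschitz function of $s$, integrable by
(\ref{green}). Hence $\varepsilon$ is negligible, which implies the last claim.

(b) We may take $f$ self-adjoint. Then $\pm\Box_hf\le C\varepsilon$, and so
$$\pm(T_{s'}f-T_sf)\le C\int_s^{s'}T_r\varepsilon\,dr,\qquad s<s'.$$
By (\ref{green}), the limit $\bar f$ exists and $\pm(\bar f-f)\le CG$. The limit
has the same $K$-types as $f$. The blocks of $\bar f-f$ have norms at most
$C(G(\kappa)+G(\kappa'))$. The function $G$ is negligible, since
$T_sG=\int_s^\infty T_r\varepsilon\,dr$. \qed

For $\theta\in L^\infty(\mu)$, put $F_\theta=h^{-1}\int\theta\varphi_xd\mu$. For
$k\in{\mathbb Z}^m$, put $\rho_k(\kappa)=h(\kappa+k)/h(\kappa)$ if
$\kappa+k\in\Lambda$, and $\rho_k(\kappa)=1$ otherwise.

\begin{lemma}\label{radal}
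The $F_\theta$ are exactly the radial elements of ${\cal M}_h$. One has
$F_\theta F_{\theta'}\equiv F_{\theta\theta'}$, and $gF_\theta\equiv F_\theta g$
for $g\in\cal A$. For each $k$ there is a Borel function $\theta_k$ on
$\Sigma_c$, independent of $\mu$ and bounded above and away from zero, such
that $\rho_k^{\pm1/2}\equiv F_{\theta_k^{\pm1/2}}$.
\end{lemma}

\pf By proposition \ref{radpos}, $\theta\mapsto F_\theta$ is a unital order
isomorphism onto the radial part of ${\cal M}_h$. Both algebras are
commutative, so it is multiplicative.

Let $F=F_\theta$ be real. The functions $T_s(F^2)$ increase to
$\Pi(F^2)=F_{\theta^2}$. So the nonnegative function $F_{\theta^2}-F^2$ is
negligible. Polarization gives the first congruence.

Next, $\Box_h(F^2)(\kappa)$ is comparable to
$\sum(F(\kappa')-F(\kappa))^2$, the sum being over the neighbors of $\kappa$.
The function $(T_s\Box_h(F^2))(0)$ is integrable and Lipschitz in $s$, so it
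tends to zero. Thus the increments of $F$ are negligible. This gives the
second congruence.

The coefficients of (\ref{rad}) at $\kappa$ and at $\kappa+k$ differ by
$O(\varepsilon)$. Hence $\Box_h\rho_k=O(\varepsilon)$. By lemma \ref{negl}(b),
$\rho_k\equiv F_{\theta_k}$ for some $\theta_k$. The product $h\rho_k$ is linear
in $h$. So $\theta_k(x)$ may be taken to be the limit of $(T_s\rho_k)(0)$
computed for $h=\varphi_x$. The bounds on $\theta_k$ come from (\ref{harn}). To
finish, approximate $u^{\pm1/2}$ uniformly by polynomials in $u$. \qed

\begin{theorem}\label{main}
There is a $K$-equivariant isomorphism of von Neumann algebras
$$\Gamma_h:\ L^\infty(\B)_q\,\overline\otimes\,L^\infty(\Sigma_c,\mu)
\longrightarrow{\cal M}_h$$
such that $\Gamma_h(b(g)\otimes\theta)=\lim_{s\to\infty}T_s(gF_\theta)$ for
$g\in\cal T$.
\end{theorem}

\pf Let $g\in\cal T$ have degree $k$, and let $a=O(h)$ be radial. By lemma
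\ref{comm} and (\ref{box}),
\begin{equation}\label{key}
(\Box-c)(ga)=g\,(\Box-c)a+O(\varepsilon h).
\end{equation}
Note also that $h^{-1/2}(ga)h^{-1/2}=g\,\rho_k^{-1/2}a/h$.

Take $a=hF_{\theta\theta_k^{1/2}}$, and put $f=h^{-1/2}(ga)h^{-1/2}$. Then
$\Box_hf=O(\varepsilon)$ by (\ref{key}), and $f\equiv gF_\theta$ by lemma
\ref{radal}. By lemma \ref{negl}, the limit in the statement exists, and it is
congruent to $gF_\theta$. By lemma \ref{coef}, it vanishes if $b(g)=0$. So
$\Gamma_h$ is well defined on $\C[\B]_q\otimes L^\infty(\mu)$. It is a
$*$-homomorphism, because
$$gF_\theta\cdot g'F_{\theta'}\equiv gg'F_{\theta\theta'},\qquad
(gF_\theta)^*\equiv g^*F_{\bar\theta},$$
and $\Pi$ kills negligible elements.

We show that the image contains ${\cal M}_h\cap\cal A$. Let $f$ be a solution of
$\Box f=cf$ of type $\tau$, dominated by $h$. Then $f=O(h)$. Define $a_i$ by
lemma \ref{coef} where $\gap\kappa$ is large, and put $a_i=0$ elsewhere. Then
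$$a_i=O(h),\qquad f=\sum_ig_ia_i+O(\varepsilon h).$$
By (\ref{key}), $\sum_ig_i(\Box-c)a_i=O(\varepsilon h)$. A second application
of lemma \ref{coef} gives $\Box_h(a_i/h)=O(\varepsilon)$. By lemmas
\ref{negl}(b) and \ref{radal}, there are $\vartheta_i\in L^\infty(\mu)$ with
$$h^{-1/2}fh^{-1/2}\equiv\sum_ig_iF_{\vartheta_i}.$$
Apply $T_s$ and let $s\to\infty$. We get
$h^{-1/2}fh^{-1/2}=\Gamma_h(\sum b(g_i)\otimes\vartheta_i)$.

The algebra ${\cal M}_h\cap\cal A$ is weak$^*$ dense in ${\cal M}_h$, since
$\omega_k*f\to f$. The $K$-invariants of $\C[\B]_q$ are the constants, so
$\Gamma_h$ carries the state $\Haar\otimes\mu$ to the state $f\mapsto f(0)$.
Both states are normal and faithful. By the GNS construction, $\Gamma_h$
extends to an isomorphism of von Neumann algebras. \qed

For $x\in\Sigma_c$, apply the theorem to $h=\varphi_x$. Define the {\sl Poisson
integral} by
$${\cal P}_x(\beta)=\varphi_x^{1/2}\,\Gamma_{\varphi_x}(\beta)\,\varphi_x^{1/2},
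\qquad\beta\in L^\infty(\B)_q.$$
For $g$ of degree $k$, the proof shows that
$${\cal P}_x(b(g))=\theta_k(x)^{1/2}\lim_{s\to\infty}e^{s(\Box-c)}(g\varphi_x).$$
In particular, ${\cal P}_x$ is Borel in $x$. By dominated convergence,
\begin{equation}\label{mix}
h^{1/2}\,\Gamma_h(\beta\otimes\theta)\,h^{1/2}
=\int\theta(x){\cal P}_x(\beta)\,d\mu(x),\qquad\beta\in\C[\B]_q.
\end{equation}

\section{Bounded harmonic functions}

Poisson boundaries of the duals of compact quantum groups were found in
\cite{I,INT,T}. Those results may be viewed as the case of a complex
semisimple group. The next theorem treats the real group $SU_{n,m}$. Put ${\cal
P}={\cal P}_{x^0}$.

\begin{theorem}\label{furst}
{\rm(a)} The map $\cal P$ is a $K$-equivariant complete order isomorphism of
$L^\infty(\B)_q$ onto the space of bounded harmonic functions in the quantum
matrix ball.

{\rm(b)} For $g\in\cal T$, the function $f={\cal P}(b(g))$ is the only bounded
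harmonic function with $\|f-g\|_\kappa\to0$ as $\gap\kappa\to\infty$.

{\rm(c)} There is a unique structure of $U_q\mathfrak{su}_{nm}$-module algebra
on $\C[\B]_q$ for which $\cal P$ is a morphism of modules.

{\rm(d)} A bounded harmonic function is annihilated by every continuous
covariant operator in $D(\U)_q'$ which annihilates constants.
\end{theorem}

\pf Part (a) is theorem \ref{main} with $h=\varphi_{x^0}=1$.

(b) By lemma \ref{comm}, $\Box g=O(\varepsilon)$. In view of the proof of lemma
\ref{negl}(b), we must show that $G(\kappa)\to0$ as $\gap\kappa\to\infty$. By
(\ref{rad}), the drift of $\kappa_j$ is
$Q^{j-m-d}-Q^{m-j}+O(\varepsilon)$. The main term is positive and strictly
decreasing in $j$. Take $\eta\in(q,1)$ close to 1, and put
$$Y(\kappa)=\sum_j\eta^{\kappa_j-\kappa_{j+1}}.$$
Then $-\Box Y\ge C^{-1}Y$ in some region $\gap\kappa\ge k_0$. For large $C'$ we
have $-\Box(C'Y)\ge\varepsilon$ in that region, and $C'Y\ge G$ outside it. So
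$G'=\min(G,C'Y)$ satisfies $-\Box G'\ge\varepsilon$ everywhere. Hence $G\le
G'\le C'Y$.

For uniqueness, let $f'$ be the difference of two such functions. Each
$\omega_k*f'$ is harmonic and negligible, hence zero. So $f'=0$.

(c) By (\ref{xi}) and (\ref{inner}), $\cal A$ is a
$U_q\mathfrak{su}_{nm}$-module algebra, and its negligible ideal is a
submodule. By proposition \ref{inv}, the harmonic elements ${\cal
P}(\C[\B]_q)$ also form a submodule. It remains to note that ${\cal
P}(\beta){\cal P}(\beta')\equiv{\cal P}(\beta\beta')$.

(d) Let $D$ be such an operator. By continuity, we may take $f$ in ${\cal
P}(\C[\B]_q)$. The number $(Df)(0)$ depends only on the average of $f$, which
is a constant. So $(Df)(0)=0$. Apply this to all $\xi f$ and use (\ref{cyc}).
\qed

\section{Positive eigenfunctions}

Martin boundaries of discrete quantum groups were introduced in \cite{NT1},
following \cite{B}, and computed there for the dual of $SU_q(2)$. Here we find
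all positive eigenfunctions of $\Box$, in any rank.

Let $\sigma$ be the modular group of the Haar state; it preserves $\C[\B]_q$.
Consider the symmetric bilinear form
$${\bf B}(\beta',\beta)=\Haar(\beta'\sigma_{-i/2}(\beta))$$
on $\C[\B]_q$. It pairs the isotypic components of dual types
nondegenerately. An element $\beta'$ is positive in $C(\B)_q$ if and only if
${\bf B}(\beta',\cdot)$ is a positive functional. This is the self-duality of
the natural cone.

For $\psi,\psi'\in\HH$, the functional $\beta\mapsto({\cal
P}_x(\beta)\psi,\psi')$ vanishes on all but finitely many isotypic components.
So there is a unique $k_x(\psi,\psi')\in\C[\B]_q$ with
$$({\cal P}_x(\beta)\psi,\psi')={\bf B}(\beta,k_x(\psi,\psi')).$$
This is the {\sl Poisson kernel}. It is a bounded Borel function of
$x\in\Sigma_c$ with values in a finite dimensional space, and
$k_x(\psi,\psi)\ge0$.

A positive functional on $C(\Sigma_c)\otimes C(\B)_q$ is the same as a finite
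positive measure $\mu$ on $\Sigma_c$ together with a measurable family of
states $\omega_x$ on $C(\B)_q$, defined $\mu$-almost everywhere.

\begin{theorem}\label{karp}
The equation $\Box f=cf$ has a nonzero positive solution if and only if $c\ge
c_0$. In that case the formula
\begin{equation}\label{herg}
(f\psi,\psi')=\int_{\Sigma_c}\omega_x(k_x(\psi,\psi'))\,d\mu(x)
\end{equation}
is an affine bijection between the positive functionals on $C(\Sigma_c)\otimes
C(\B)_q$ and the positive solutions. In particular, the minimal positive
solutions with $f(0)=1$ correspond to the pairs formed by a point of
$\Sigma_c$ and a pure state of $C(\B)_q$.
\end{theorem}

\pf Let $f\ne0$ be a positive solution. Its average $h$ is a nonzero positive
radial solution. By proposition \ref{radpos}, $c\ge c_0$ and
$h=\int\varphi_xd\mu$. Normalize $f$ so that $h(0)=1$.

Every $y\in\C[K]_q$ is analytic for the modular group. So the functional
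$\omega=\Haar(y^*\,\cdot\,y)$ is majorized by a multiple of the Haar state, and
$0\le\omega*f\le Ch$. Such functionals span all the functionals supported on
finitely many Peter--Weyl blocks. Hence each isotypic component $f_\tau$ is a
solution dominated by $h$. By theorem \ref{main} and (\ref{mix}),
\begin{equation}\label{ftau}
f_\tau=\int{\cal P}_x(\beta_{\tau,x})\,d\mu(x)
\end{equation}
for a unique bounded measurable function $x\mapsto\beta_{\tau,x}$ with values
in the $\tau$-isotypic part of $\C[\B]_q$. For the trivial type,
$\beta_{\tau,x}=1$.

Put $\omega_x=\sum_\tau{\bf B}(\beta_{\tau,x},\cdot)$. This is a unital
functional on $\C[\B]_q$. Summing (\ref{ftau}) over $\tau$ gives (\ref{herg}).

The solutions $\omega_k*f$ are positive, $K$-finite, and dominated by $h$.
Since $\Gamma_h$ is an order isomorphism, the finite sums
$\sum_\tau\omega_k*\beta_{\tau,x}$ are positive for almost all $x$. They define
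states on $C(\B)_q$, which converge to $\omega_x$ on $\C[\B]_q$. So $\omega_x$
extends to a state.

Conversely, take any $\mu$ and $\omega_x$. Formula (\ref{herg}) defines a
positive distribution. Its isotypic components are given by (\ref{ftau}),
where the $\beta_{\tau,x}$ are determined by $\omega_x$ as above and are bounded
in $x$. So it is a solution, with average $\int\varphi_xd\mu$. By proposition
\ref{radpos} it determines $\mu$. By the injectivity of $\Gamma_h$ it
determines all the $\beta_{\tau,x}$. \qed

\section{The Hua equations}

In this section $m=n$. A distribution $f$ {\sl satisfies the Hua equations}
if, for every $\xi\in U_q\mathfrak{sl}_N$, the distribution $f'=\xi f-(\xi
f)(0)$ satisfies
\begin{equation}\label{huaeq}
\sum_aQ^a(f'z_a^\alpha,z_a^\beta)=0,\qquad
\sum_\alpha Q^\alpha(f'z_a^\alpha,z_b^\alpha)=0
\end{equation}
for all values of the free indices. The scalar products here are proportional
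to the mixed second derivatives of $f'$ at the origin. This system is due to
Bershtein and Sinel'shchikov \cite{BS}. They showed that Poisson integrals
over the Shilov boundary satisfy it. We prove the converse.

By \cite{V}, the algebra $\C[S]_q$ of regular functions on the Shilov boundary
is the localization of $\C[{\rm Mat}_{nn}]_q$ with respect to the
q-determinant. It is the multiplicity free sum of the $K$-types
$V_\lambda\otimes V_\lambda$, where $\lambda$ runs over all signatures of $U_n$.

\begin{lemma}
There is an embedding of $U_q\mathfrak{sl}_N$-module algebras
$\C[S]_q\subset\C[\B]_q$ such that ${\cal P}(\psi)=\psi$ for every holomorphic
polynomial $\psi$.
\end{lemma}

\pf Holomorphic polynomials commute with the $R_a^\alpha$, so they are harmonic
by (\ref{box}). Hence ${\cal P}^{-1}$ embeds $\C[{\rm Mat}_{nn}]_q$ into
$\C[\B]_q$ as a module algebra. By (\ref{gam}), the operator $\det_q$ equals
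${\rm const}\cdot S_{\det_q}+O(\varepsilon)$, with a nonzero constant. So its
image is a multiple of the unitary element $b_{\det_q}$. The embedding
therefore extends to the localization. The extension is covariant by the
Leibniz rule. \qed

By (\ref{cyc}), $\cal P$ restricts to the only morphism of modules $\C[S]_q\to
D(\U)_q'$ which sends 1 to 1. Every block ${\rm Hom}(\HH_\kappa,\HH_{\kappa'})$
contains finitely many $K$-types. So $\cal P$ extends to the formal series
$\sum_\lambda\beta_\lambda$ with $\beta_\lambda\in V_\lambda\otimes
V_\lambda\subset\C[S]_q$. These series are the distributions on $S$.

\begin{theorem}\label{hua}
A distribution in the quantum ball satisfies the Hua equations if and only if
it is the Poisson integral of a distribution on $S$. The latter is unique. The
bounded solutions are the Poisson integrals of the elements of the weak
closure of $\C[S]_q$ in $L^\infty(\B)_q$.
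\end{theorem}

\pf The functionals in (\ref{huaeq}) are the pairings of $\xi f$ with the
finite functions
\begin{equation}\label{eta}
\sum_az_a^\alpha f_0(z_a^\beta)^*-{\rm const}\cdot\delta_{\alpha\beta}f_0,
\qquad
\sum_\alpha z_a^\alpha f_0(z_b^\alpha)^*-{\rm const}\cdot\delta_{ab}f_0.
\end{equation}
Each of them is invariant under one of the two factors of $K$. So these
functionals vanish on the types $V_\lambda\otimes V_\lambda$ with
$\lambda\ne0$. They also vanish on constants. As ${\cal P}(\C[S]_q)$ is a
submodule, all Poisson integrals are solutions.

The solutions form the annihilator of the submodule $I\subset D(\U)_q$
generated by (\ref{eta}). It therefore suffices to show that $D(\U)_q/I$
contains only the types $V_\lambda\otimes V_\lambda$, each at most once.

Grade $D(\U)_q$ by the total degree of $\psi f_0\psi'^*$. Let $I_0$ be the space
of leading terms of elements of $I$; it is $K$-stable. By (\ref{inner}), the
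leading terms of $E_nf$ and $F_nf$ are multiples of those of $z_n^nf$ and
$f(z_n^n)^*$. The set of $\psi\in\HH_{(1)}$ with $\psi I_0\subset I_0$ is a
$K$-submodule containing $z_n^n$, so it is all of $\HH_{(1)}$. The same holds
on the right. Thus $I_0$ contains the leading terms of (\ref{eta}), multiplied
by any holomorphic polynomial on the left and any antiholomorphic one on the
right.

Let $V=\C^n$ and $T_{kl}=V^{\otimes k}\otimes\overline V^{\otimes l}$. Let
${\sf H}_{kl}$ be the tensor product of the Hecke algebras of $S_k$ and $S_l$.
The defining relations of $\C[{\rm Mat}_{nn}]_q$ identify the component of
bidegree $(k,l)$ of $D(\U)_q$ with $T_{kl}\otimes_{{\sf H}_{kl}}T_{kl}$. Let
$T'_{kl}$ be the ${\sf H}_{kl}$-submodule generated by
$$V^{\otimes(k-1)}\otimes\Bigl(\sum_av_a\otimes\bar v_a\Bigr)\otimes
\overline V^{\otimes(l-1)},$$
with $T'_{kl}=0$ if $kl=0$. We have shown that the images of $T'_{kl}\otimes
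T_{kl}$ and $T_{kl}\otimes T'_{kl}$ lie in $I_0$.

By quantum Schur--Weyl duality, the $U_q\mathfrak{gl}_n$-morphisms between the
modules $T_{kl}$ are spanned by tangles. A tangle with an arc joining two
outputs has image in $T'_{kl}$. This has two consequences. First, no
constituent of $T_{kl}/T'_{kl}$ occurs in $T_{k'l'}$ with $k'<k$. Second, the
commutant of $U_q\mathfrak{gl}_n$ in $T_{kl}/T'_{kl}$ is the image of ${\sf
H}_{kl}$. Hence
$$T_{kl}/T'_{kl}=\bigoplus_\lambda V_\lambda\otimes L_\lambda,$$
where the $L_\lambda$ are pairwise non-isomorphic simple ${\sf H}_{kl}$-modules,
and each $\lambda$ occurs for at most one pair $(k,l)$. The tensor square of
this module over ${\sf H}_{kl}$ is $\bigoplus_\lambda V_\lambda\otimes
V_\lambda$. This proves the required bound.

Uniqueness follows from the injectivity of $\cal P$. The last statement
follows from theorem \ref{furst}(a) and the convergence
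$\omega_k*\beta\to\beta$. \qed

\section*{Appendix. A supersolution}

The following estimate was used to obtain (\ref{green}). It holds up to the
walls of the chamber, where the Markov chain has no drift in some directions.

\medskip

{\bf Proposition A.1.} {\it There are radial functions $F_x$, continuous in
$x\in\Sigma_c$, such that $0\le F_x\le C\varphi_x$ and
$(c-\Box)F_x\ge\varepsilon\varphi_x$, with $C$ independent of $x$.}

\pf Write $x_i=t_i+t_i^{-1}$ with $t_1\ge\dots\ge t_m\ge1$, and put
$\Sp=\Sp_t$. By (\ref{JJ}) and lemma \ref{comp}, it suffices to find $F$ with
$$0\le F\le C\Sp,\qquad(|x|-\J)F\ge\varepsilon\Sp.$$

We first treat the free operator $\J_0$, which sums a function over the
neighbors of a point. Let $\dim\lambda$ be the dimension of the simple
$Sp(2m)$-module with highest weight $\lambda$. Then
$$t^\lambda\Sp(\kappa)\le\Sp(\kappa+\lambda)\le\dim\lambda\cdot
t^\lambda\Sp(\kappa).\eqno(A.1)$$
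The left inequality holds because Cartan multiplication by a highest weight
vector is injective. The right one holds because the module with highest
weight $\kappa+\lambda$ lies in the tensor product.

Let $\varpi_j=e_1+\dots+e_j$. For $k\ge1$, put
$$Y_{jk}(\kappa)=t^{k\varpi_j}\Sp(\kappa-k\varpi_j)\quad\text{if
}\kappa_j-\kappa_{j+1}\ge k,$$
and $Y_{jk}(\kappa)=0$ otherwise. Then $0\le Y_{jk}\le\Sp$ by (A.1). The function
$(\J_0-|x|)Y_{jk}$ vanishes on the support of $Y_{jk}$ and is nonnegative
elsewhere.

Given $\kappa$, take $k=\gap\kappa+1$. Let $j$ be the smallest index with
$\kappa_j-\kappa_{j+1}=\gap\kappa$. Then $\kappa+e_j\in\Lambda$, and
$$((\J_0-|x|)Y_{jk})(\kappa)\ge Y_{jk}(\kappa+e_j)
\ge\frac{\Sp(\kappa+e_j)}{\dim(k\varpi_j)}
\ge\frac{\Sp(\kappa)}{|x|\dim(k\varpi_j)}.$$
The last step uses $\J_0\Sp=|x|\Sp$ at the point $\kappa+e_j$. Put
$$F^0=|x|\sum_{j=1}^m\sum_{k\ge1}q^{k-1}\dim(k\varpi_j)\,(\Sp-Y_{jk}).$$
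The dimensions grow polynomially in $k$, so $0\le F^0\le C\Sp$. By the above,
$(|x|-\J_0)F^0\ge\varepsilon\Sp$.

The coefficients of $\J-\J_0$ are $O(Q^{l_m})$, and the values of $\Sp$ at
neighboring points are comparable. Hence
$$(|x|-\J)F^0\ge\varepsilon\Sp-CQ^{l_m}\Sp.$$
To absorb the error, choose $A'\in(q^d,1)$ and put $B'=Q^d/A'$. The operator
$J'$ with these parameters equals $J+\delta Q^l$, where
$\delta=A'+B'-2q^d>0$. Let $H'_x$ be the corresponding ratio of determinants.
By lemma \ref{comp}, it is comparable to $\Sp$, and
$$(|x|-\J)H'_x=\delta\sum_jQ^{l_j}H'_x\ge C^{-1}Q^{l_m}\Sp.$$
So $F=F^0+C'H'_x$ has the required properties for large $C'$. \qed

\end{document}
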